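\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

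\title[Dilations and inclusions from higher levels]{Dilations and inclusions of matrix convex sets from higher levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ and $\cT$ be closed matrix convex sets in $d$ self-adjoint variables. Davidson, Dor-On, Shalit and Solel showed that, in the presence of symmetry, $\cS_1\subseteq\cT_1$ implies $\cS\subseteq d\cT$, and that the constant $d$ is sharp. We determine how this constant improves when the inclusion is known at level $k$.

We prove that $\pm\cS_k\subseteq\cT_k$ implies $\cS\subseteq\frac{d}{\sqrt k}\cT$ for $1\le k\le d$. This is asymptotically sharp: the optimal constant $C(d,k)$ satisfies
\[
\Big|\frac{d}{C(d,k)}-\sqrt{\min(k,d)+\sqrt k}\,\Big|\le4\qquad(1\le k\le d^2).
\]
We also find, up to an absolute factor and for all $d$ and $k\le n$, the optimal constant for passing from level $k$ to level $n$. There are consequences for dilations to direct sums of $k\times k$ matrices, for the self-dual matrix ball, and for $k$-positive maps.
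\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the work of Davidson, Dor-On, Shalit and Solel \cite{DDSS} on scaled inclusions of matrix convex sets. Helton, Klep, McCullough and Schweighofer \cite{HKMS} had obtained such inclusions with constants depending on the size of the matrices. The main inclusion theorem of \cite{DDSS} has a constant that depends only on the number $d$ of variables: under various symmetry conditions on $\cS_1$,
\begin{equation}\label{eq:DDSS}
\cS_1\subseteq\cT_1\ \Longrightarrow\ \cS\subseteq d\,\cT ,
\end{equation}
and $d$ is optimal when $\cS_1$ is the Euclidean ball. Fritz, Netzer and Thom \cite{FNT} obtained \eqref{eq:DDSS} for every centrally symmetric convex body $\cS_1$. Passer, Shalit and Solel \cite{PSS} found the optimal constants for the $\ell^p$ balls.

Since \eqref{eq:DDSS} is sharp, a better general constant has to come from more information. We consider the following problem.

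\begin{problem}\label{prob:main}
Find the least constant $C(d,k)$ such that
\[
\pm\cS_k\subseteq\cT_k\ \Longrightarrow\ \cS\subseteq C(d,k)\,\cT
\]
for all closed matrix convex sets $\cS,\cT$ in $d$ self-adjoint variables. More generally, find the least constant $C(d,k,n)$ for which the same hypothesis gives $\cS_n\subseteq C(d,k,n)\,\cT_n$.
\end{problem}

If $\cS_k$ or $\cT_k$ is centrally symmetric, the hypothesis is simply $\cS_k\subseteq\cT_k$. Some symmetry is needed. Without it, the constant stays proportional to $d$ however large $k$ is, and wherever the origin is placed (Example \ref{ex:nonsym}).

The smallest and largest matrix convex sets with a given $k$th level were studied by Kriel \cite{Kriel}, following work of Xhabli \cite{Xh} on operator systems. Passer and Paulsen \cite{PP} introduced the scale $\alpha_k(\cS)$ between these two sets, and related such scales to exactness and the lifting property. In their notation, $C(d,k)$ is the supremum of $\alpha_k(\cS)$ over bounded sets with $\cS=-\cS$. Their general bound on $\alpha_k$ is obtained from the first level, and we know of no earlier estimate for $C(d,k)$ that improves on $d$ as $k$ grows. The work of Pisier and of Junge and Pisier on exactness \cite{Pis,JP} shows that one cannot expect $C(d,k)$ to tend to $1$. In fixed matrix size $n$, bounds of order $n/k$ are known for $k$-positive maps \cite{ADMPR}.

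Our main result (Theorem \ref{thm:main}) is that
\begin{equation}\label{eq:intro}
\pm\cS_k\subseteq\cT_k\ \Longrightarrow\ \cS\subseteq\frac{d}{\sqrt k}\,\cT\qquad(1\le k\le d).
\end{equation}
For $k=1$ this is the centrally symmetric case of \eqref{eq:DDSS}, and for $k=d$ the constant is $\sqrt d$. There is a corresponding dilation theorem, in which direct sums of $k\times k$ matrices take the place of commuting tuples (Corollary \ref{cor:dilation}).

The constant in \eqref{eq:intro} cannot be lowered below $d/(\sqrt k+3)$. A second construction carries the analysis past $k=d$, and in Theorem \ref{thm:sharp} we obtain
\[
\Big|\frac{d}{C(d,k)}-\sqrt{\min(k,d)+\sqrt k}\,\Big|\le4\qquad(1\le k\le d^2).
\]
Thus $C(d,k)\sim d/\sqrt k$ when $k\to\infty$ with $k\le d$. Nothing more is gained asymptotically between level $d$ and any level $o(d^2)$. At level $k\sim td^2$, with $0<t\le1$, the constant is asymptotic to $(d/(1+\sqrt t))^{1/2}$.

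For the second part of Problem \ref{prob:main}, Theorem \ref{thm:three} gives
\[
C(d,k,n)\asymp\min\Big\{\frac nk,\ \frac{d}{\sqrt{\min(k,d)}}\Big\}\qquad(d\ge1,\ 1\le k\le n),
\]
with absolute implied constants. We do not find the exact value of $C(d,k)$ for fixed $k\ge2$. For $k>d^2$ we determine it only up to a factor that tends to $\sqrt2$ as $d\to\infty$.

\medbreak
The paper is arranged as follows. Section \ref{sec:prelim} restates the problem in terms of Schmidt rank. The inclusion and dilation theorems are proved in Section \ref{sec:upper}, and their optimality in Section \ref{sec:lower}. Section \ref{sec:rank} treats matrices of a fixed size. Section \ref{sec:ball} contains the applications to the self-dual matrix ball and to completely positive maps.

\section{Matrix convex sets and Schmidt rank}\label{sec:prelim}

We use the notation of \cite{DDSS}. A \emph{matrix convex set} is a nonempty set $\cS=\cup_n\cS_n$, with $\cS_n\subseteq(M_n)^d_{sa}$, that is closed under direct sums and under unital completely positive (UCP) maps. The \emph{matrix range} $\cW(X)$ of a tuple $X$ consists of its images under UCP maps into matrix algebras. We write $X\prec Z$ if $X$ is a compression of $Z$. Inner products are linear in the first variable, and $\tr$ is the unnormalized trace.

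For $d$-tuples $X,Y$ of self-adjoint operators on Hilbert spaces $E,F$, put
\[
H(X,Y)=\sum_{i=1}^dX_i\otimes Y_i .
\]
The free spectrahedron $\cD^{sa}_Y$ is the set of self-adjoint matrix tuples $Z$ with $H(Z,Y)\le I$, and the polar dual of $\cS$ is $\cS^\bullet=\bigcap_{Y\in\cS}\cD_Y^{sa}$.

We need the separation theorem of Effros and Winkler \cite{EW}. If $\cT$ is a closed matrix convex set containing $0$ and $X\in(M_n)^d_{sa}\setminus\cT_n$, then there is $Y\in(M_n)^d_{sa}$ with $\cT\subseteq\cD^{sa}_Y$ and $X\notin\cD_Y^{sa}$. In particular $\cT^{\bullet\bullet}=\cT$.

A vector $v\in E\otimes F$ has \emph{Schmidt rank} at most $k$ if it is a sum of $k$ elementary tensors. Equivalently, $v=\sum_j\sigma_je_j\otimes f_j$ with at most $k$ terms, where $(e_j)$ and $(f_j)$ are orthonormal and $\sigma_1\ge\sigma_2\ge\dots\ge0$. The numbers $\sigma_j=\sigma_j(v)$ are the \emph{Schmidt coefficients}. Von Neumann's trace inequality says that
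\begin{equation}\label{eq:vN}
|\ip vw|\le\sum_j\sigma_j(v)\sigma_j(w).
\end{equation}

\begin{definition}
For a self-adjoint operator $H$ on $E\otimes F$, let
\[
r_k(H)=\sup\{|\ip{Hv}v|:\ \|v\|=1,\ v\text{ has Schmidt rank at most }k\}.
\]
\end{definition}

Equivalently, $r_k(H)$ is the supremum of the norms of the compressions of $H$ to the spaces $V\otimes F$ with $\dim V\le k$. One may equally use the spaces $V\otimes V'$ with $\dim V,\dim V'\le k$. By polarization, $r_1(H)>0$ if $H\ne0$.

\begin{lemma}\label{lem:kraus}
If $\phi:\cB(E)\to M_k$ and $\phi':\cB(F)\to M_m$ are completely positive, then
\[
\pm H(\phi(X),\phi'(Y))\le r_k(H(X,Y))\ \phi(I)\otimes\phi'(I).
\]
\end{lemma}

\begin{proof}
Completely positive maps into matrix algebras are pointwise limits of normal ones. So we may assume that $\phi=\sum_aK_a^*(\cdot)K_a$ and $\phi'=\sum_bL_b^*(\cdot)L_b$. For $v\in\bC^k\otimes\bC^m$, each vector $(K_a\otimes L_b)v$ has Schmidt rank at most $k$. Apply the definition of $r_k$ to these vectors and sum.
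\end{proof}

\begin{proposition}\label{prop:dual}
We have $C(d,k)=\sup_nC(d,k,n)$, and
\[
C(d,k,n)=\sup\big\{\|H(X,Y)\|:\ X,Y\in(M_n)^d_{sa},\ r_k(H(X,Y))\le1\big\}.
\]
\end{proposition}

\begin{proof}
The first equality holds by definition. Let $C$ be the supremum in the second, and suppose that $\pm\cS_k\subseteq\cT_k$. Then $0\in\cT$. Also $\pm\cS_j\subseteq\cT_j$ for $j\le k$, as one sees by adding scalar direct summands and compressing.

Suppose that $X\in\cS_n\setminus C\cT_n$. Separation gives $Y\in(M_n)^d_{sa}$ with $\cT\subseteq\cD_Y^{sa}$ and $\|H(X,Y)\|>C$. Every compression $Z$ of $X$ of size at most $k$ satisfies $\pm Z\in\cT$, and so $\|H(Z,Y)\|\le1$. Hence $r_k(H(X,Y))\le1$, a contradiction. Thus $C(d,k,n)\le C$.

Conversely, let $r_k(H(X,Y))\le1$, and take $\cS=\cW(X\oplus-X)$ and $\cT=\cD_Y^{sa}$. A point of $\cS_k$ has the form $\phi_1(X)-\phi_2(X)$, where $\phi_1,\phi_2$ are completely positive and $\phi_1(I)+\phi_2(I)=I$. Lemma \ref{lem:kraus} gives $\pm\cS_k\subseteq\cT_k$. Therefore $\pm X\in C(d,k,n)\cT$, that is, $\|H(X,Y)\|\le C(d,k,n)$.
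\end{proof}

\section{Dilations and inclusions from the $k$th level}\label{sec:upper}

\subsection{The constant $d/\sqrt k$}

\begin{theorem}\label{thm:main}
Let $\cS$ and $\cT$ be closed matrix convex sets in $\cup_n(M_n)^d_{sa}$. Then for every $k$,
\[
\pm\cS_k\subseteq\cT_k\ \Longrightarrow\ \cS\subseteq\frac{d}{\sqrt{\min(k,d)}}\,\cT .
\]
\end{theorem}

\begin{proof}
Let $H=H(X,Y)$ act on $\bC^n\otimes\bC^m$, let $\psi$ be a unit vector, and put $\lambda=\ip{H\psi}\psi$ and $r=r_k(H)$. By Proposition \ref{prop:dual}, it suffices to show that $r^2\ge\min(k,d)\lambda^2/d^2$. We may assume that $\lambda\neq0$.

Let $\rho$ be the density matrix defined by $\tr(\rho b)=\ip{(I\otimes b)\psi}\psi$. Compressing $Y$ to the range of $\rho$ preserves $\lambda$ and does not increase $r$, so we assume that $\rho$ is invertible. Then $\re\tr(\rho ab)$ is an inner product on $(M_m)_{sa}$. Expand $H$ in an orthonormal basis of the real span of the $Y_i$. This can only decrease $d$, which strengthens the inequality to be proved. We may therefore assume that
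\[
G=[\tr(\rho Y_iY_j)]_{i,j=1}^d\quad\text{satisfies}\quad G+\ol G=2I .
\]
Self-adjoint matrices that are independent over $\bR$ are independent over $\bC$, so $G$ and $\ol G$ are positive definite. Since $r_k$ increases with $k$, we may also assume that $k\le d$.

Let $\xi_i=(X_i\otimes I)\psi$ and $\eta_i=(I\otimes Y_i)\psi$, and let $\Xi,\Theta:\bC^d\to\bC^n\otimes\bC^m$ have columns $\xi_i$ and $\eta_i$, respectively. Then $\Theta^*\Theta=G$, and each $\eta_i$ is a unit vector. The matrix $M=\Theta^*\Xi$ has the real entries $\ip{(X_j\otimes Y_i)\psi}\psi$, and $\tr M=\lambda$. Define the positive operator
\[
R=\Xi\,\ol G\,\Xi^* .
\]
Note that $\tr(RP)=\sum_{i,j}G_{ij}\ip{P\xi_j}{\xi_i}$ for every operator $P$.

We first claim that
\begin{equation}\label{eq:claim}
\tr(R\Pi)\le r^2
\end{equation}
whenever $\Pi$ is an orthogonal projection of rank $k$ whose range contains one of the vectors $\eta_l$.

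To see this, let $V\subseteq\bC^n$ have dimension at most $k$, and let $x\in V$. For every unit vector $y$ we have $\|(P_V\otimes I)H(x\otimes y)\|\le r\|x\|$. Square this inequality and average over an orthonormal eigenbasis of $\rho$, using the eigenvalues as weights. The result is
\begin{equation}\label{eq:fibre}
\sum_{i,j}G_{ij}\ip{P_VX_jx}{X_ix}\le r^2\|x\|^2 .
\end{equation}
Let $\eta_l,w_2,\dots,w_k$ span the range of $\Pi$. Choose an orthonormal basis $(f_t)$ of eigenvectors of $Y_l$, and write $\psi=\sum_tx_t\otimes f_t$ and $w_a=\sum_tw_{a,t}\otimes f_t$. Put
\[
V_t=\spn\{x_t,w_{2,t},\dots,w_{k,t}\},\qquad P=\sum_tP_{V_t}\otimes f_tf_t^* .
\]
The coefficient of $f_t$ in $\eta_l$ is a multiple of $x_t$, so $\Pi\le P$. Since $\xi_i=\sum_tX_ix_t\otimes f_t$, inequality \eqref{eq:fibre} gives
\[
\tr(R\Pi)\le\tr(RP)=\sum_t\sum_{i,j}G_{ij}\ip{P_{V_t}X_jx_t}{X_ix_t}\le r^2\sum_t\|x_t\|^2=r^2 .
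\]
This proves \eqref{eq:claim}.

We now choose $\Pi$. The matrix $\ol G-I$ is antisymmetric and $M^*M$ is symmetric, so
\[
\sum_l\ip{R\eta_l}{\eta_l}=\tr(M\ol GM^*)=\tr(M^*M)\ge\lambda^2/d .
\]
Fix $l$ such that $\alpha:=\ip{R\eta_l}{\eta_l}\ge\lambda^2/d^2$. If $k=1$, then \eqref{eq:claim} finishes the proof. Assume that $k\ge2$.

The projection onto the $d$-dimensional range of $\Theta$ is $\Pi_0=\Theta G^{-1}\Theta^*$. Put
\[
\beta=\tr(R\Pi_0)=\tr(G^{-1}M\ol GM^*)=\tr(\ol G^{\,-1}MGM^*),
\]
where the last equality is obtained by complex conjugation. Pass to an orthonormal basis in which $G$ is diagonal, with entries $g_a$. In this basis the operator $\ol G=2I-G$ is diagonal with entries $2-g_a>0$. Let $m_{ab}$ be the entries of $M$ in this basis. Averaging the two expressions for $\beta$, we get
\[
\beta=\frac12\sum_{a,b}|m_{ab}|^2\Big(\frac{2-g_b}{g_a}+\frac{g_b}{2-g_a}\Big)\ge\sum_a|m_{aa}|^2\ge\frac{\lambda^2}d .
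\]

Complete $\eta_l$ to an orthonormal basis of the range of $\Theta$. Of the $d-1$ new vectors $w$, keep the $k-1$ with the largest values of $\ip{Rw}w$. Let $\Pi$ be the projection onto the span of these vectors and $\eta_l$. Then
\[
r^2\ge\tr(R\Pi)\ge\alpha+\frac{k-1}{d-1}(\beta-\alpha)
=\frac{(d-k)\alpha+(k-1)\beta}{d-1}\ge\frac{k\lambda^2}{d^2}.\qedhere
\]
\end{proof}

For $k=1$, the following corollary produces a commuting dilation.

\begin{corollary}\label{cor:dilation}
Let $X\in(M_n)^d_{sa}$ and $k\le d$. Then there are tuples $Z^{(1)},\dots,Z^{(p)}$ in $\cW_k(X)\cup\cW_k(-X)$ such that
\[
X\prec\frac d{\sqrt k}\big(Z^{(1)}\oplus\dots\oplus Z^{(p)}\big).
\]
\end{corollary}

\begin{proof}
Let $\cT$ be the set of compressions of finite direct sums of such tuples. It is matrix convex, and its points have the form $\sum_aV_a^*Z^{(a)}V_a$ with $\sum_aV_a^*V_a=I$. Carath\'eodory's theorem for cones, applied to the pairs $(V_a^*Z^{(a)}V_a,V_a^*V_a)$, shows that $(d+1)m^2$ terms suffice at level $m$. Hence $\cT$ is closed. Apply Theorem \ref{thm:main} with $\cS=\cW(X)$.
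\end{proof}

\subsection{Levels between $d$ and $d^2$}

To go below $\sqrt d$, we apply $H$ twice to an elementary tensor, discarding a random part of the vector after the first step. Starting from the largest Schmidt coefficient of an eigenvector is an idea familiar from the work of Arad, Landau and Vazirani on area laws \cite{ALV}.

\begin{proposition}\label{prop:second}
Let $d\ge6$, $1\le j\le d$ and $k\ge1+d+dj$. Then
\[
\frac d{C(d,k)}\ge\Big(1-\frac5d\Big)^{1/4}\sqrt{d+\sqrt{dj}} .
\]
\end{proposition}

\begin{proof}
Put $t=j/d$ and $\delta=1-5/d$. Let $H=H(X,Y)\neq 0$ act on $\bC^n\otimes\bC^n$. After multiplying by a real scalar, we may assume that $\|H\|=\sqrt d$ and that $H\psi=\sqrt d\,\psi$ for some $\psi\ne0$. By Proposition \ref{prop:dual}, we must show that $r=r_k(H)$ satisfies $r^2\ge\sqrt\delta(1+\sqrt t)$. We may assume that $r^2\le2$.

Normalize $\psi$ so that $\sigma_1(\psi)=1$, and choose a unit vector $z=x\otimes y$ with $\ip z\psi=1$. By \eqref{eq:vN},
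\begin{equation}\label{eq:overlap}
|\ip v\psi|^2\le s\|v\|^2\quad\text{if $v$ has Schmidt rank at most $s$.}
\end{equation}
Let $w=Hz$ and $A=\|w\|$. Since $\ip w\psi=\sqrt d$, we have $A>0$. The Schmidt decomposition gives $w=\sum_{a=1}^dx_a\otimes y_a$, where the terms are mutually orthogonal (some may vanish) and $x_a\in\spn\{X_1x,\dots,X_dx\}$.

Let $J$ be a uniformly random $j$-element subset of $\{1,\dots,d\}$, and let $P$ be the projection onto $z^\perp$. Define
\[
w_J=\sum_{a\in J}x_a\otimes y_a,\qquad u_J=PHw_J,\qquad u=PHw .
\]
Then $\bE w_J=tw$, $\bE u_J=tu$ and $\bE\|w_J\|^2=tA^2$. Since $\ip{Hw_J}z=\ip{w_J}w=\|w_J\|^2$, we also have
\[
u_J=Hw_J-\|w_J\|^2z .
\]
The space
\[
V_J=\spn\{x,\ X_ix,\ X_ix_a:\ 1\le i\le d,\ a\in J\}
\]
has dimension at most $k$, and $V_J\otimes\bC^n$ contains $z,w,w_J$ and $u_J$. In particular $A^2\le r^2\le2$.

The vector $u_J$ has Schmidt rank at most $dj+1\le t(d^2+d)$, and $\bE\ip{u_J}\psi=t(d-A^2)$. Define $B\geq 0$ by $\bE\|u_J\|^2=tB^2$. Applying \eqref{eq:overlap} to $u_J$, and in the same way to $u$, gives
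\[
B^2\ge\frac{(d-2)^2}{d^2+d}\ge\delta,\qquad\|u\|^2\ge\frac{(d-2)^2}{d^2+1}\ge\delta .
\]

Consider the Hilbert space of families $(v_J)$ with $v_J\in V_J\otimes\bC^n$, with squared norm $\bE\|v_J\|^2$. Let $\tilde H$ act on the $J$th entry as the compression of $H$. Then $\|\tilde H\|\le r$. The constant family $e_1=(z)$ and the family $e_2=(u_J)/(\sqrt tB)$ are orthonormal. We have $\tilde He_1=(w)$, so $\|\tilde He_1\|=A$ and
\[
\ip{\tilde He_2}{\tilde He_1}=\frac{\bE\ip{u_J}{Hw}}{\sqrt tB}=\frac{\sqrt t\,\|u\|^2}B\ge\frac{\sqrt t\,\delta}B .
\]
Pairing $\tilde He_2$ with the unit vector $(w_J)/(\sqrt tA)$ gives
\[
\|\tilde He_2\|\ge\frac{\bE\ip{u_J}{Hw_J}}{tAB}=\frac BA .
\]
Consequently
\[
r^2\ge\frac12\|\tilde H(e_1+e_2)\|^2\ge\frac12\Big(A^2+\frac{B^2}{A^2}\Big)+\frac{\sqrt t\,\delta}B\ge B+\frac{\sqrt t\,\delta}B .
\]
The last expression is increasing for $B\ge\sqrt\delta$, so it is at least $\sqrt\delta(1+\sqrt t)$.
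\end{proof}

\section{Optimality of the constants}\label{sec:lower}

\subsection{Semicircular systems}

An $n\times n$ \emph{GUE matrix} is a random self-adjoint matrix with density proportional to $\exp(-\frac n2\tr X^2)$. Let $\ell_1,\dots,\ell_d$ be the creation operators on the full Fock space over $\bC^d$, so that $\ell_i^*\ell_j=\delta_{ij}I$. Put $s_i=\ell_i+\ell_i^*$.

Haagerup and Thorbj{\o}rnsen \cite{HT} proved the following. If $X^{(n)}$ is a $d$-tuple of independent $n\times n$ GUE matrices, then almost surely
\begin{equation}\label{eq:HT}
\|p(X^{(n)})\|\to\|p(s)\|\quad\text{for every noncommutative polynomial }p .
\end{equation}
Pairing a tuple of matrices with its complex conjugate is a standard device in the study of exactness \cite{Pis,JP}. Here we need to keep track of the level $k$. Define
\[
q(d,k)=\max\Big\{2\sum_{j=1}^k\sigma_j\sigma_{\lceil j/d\rceil}:\ \sigma_j\ge0,\ \sum_{j=1}^k\sigma_j^2=1\Big\}.
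\]

\begin{proposition}\label{prop:lower}
There are tuples $X^{(n)}\in(M_n)^d_{sa}$ such that $H_n=H(X^{(n)},\ol{X^{(n)}})$ satisfies
\[
\liminf_n\|H_n\|\ge d,\qquad\limsup_nr_k(H_n)\le q(d,k)+2 .
\]
Hence $d/C(d,k)\le q(d,k)+2$.
\end{proposition}

\begin{proof}
Write $H(s,s)=L+L^*+W+W^*$, where $L=\sum\ell_i\otimes\ell_i$ and $W=\sum\ell_i\otimes\ell_i^*$. We have $W^*W=I\otimes\sum\ell_i\ell_i^*\le I$. If $v=\sum_j\sigma_je_j\otimes f_j$ is a Schmidt decomposition, then
\[
Lv=\sum_{i,j}\sigma_j\,\ell_ie_j\otimes\ell_if_j ,
\]
and the families $(\ell_ie_j)$ and $(\ell_if_j)$ are orthonormal. Thus $\sigma_j(Lv)=\sigma_{\lceil j/d\rceil}(v)$, and \eqref{eq:vN} yields
\[
r_k(H(s,s))\le q(d,k)+2 .
\]

The conjugate of a GUE tuple is again a GUE tuple. So we can fix a realization for which both $X^{(n)}$ and $\ol{X^{(n)}}$ satisfy \eqref{eq:HT}, and for which $\frac1n\sum_i\tr (X_i^{(n)})^2\to d$. The last quantity equals $\ip{H_n\Omega}\Omega$, where $\Omega=n^{-1/2}\sum_a e_a\otimes e_a$ is formed from the standard basis. Hence $\liminf\|H_n\|\ge d$.

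For $n\geq k$ we have $r_k(H_n)=\|H(Z^{(n)},Z'^{(n)})\|$ for some $k\times k$ compressions $Z^{(n)}$ of $X^{(n)}$ and $Z'^{(n)}$ of $\ol{X^{(n)}}$. Let $Z,Z'$ be their limits along a free ultrafilter. By \eqref{eq:HT}, the assignment $s\mapsto(X^{(n)})_n$ embeds $C^*(I,s)$ in the C*-ultraproduct of the algebras $M_n$. The limit of the compression maps is UCP on this ultraproduct. Therefore $Z\in\cW_k(s)$, and likewise $Z'\in\cW_k(s)$. Arveson's extension theorem and Lemma \ref{lem:kraus} give $\|H(Z,Z')\|\le r_k(H(s,s))$. Since the ultrafilter was arbitrary, the bound on the upper limit follows. The last assertion follows from Proposition \ref{prop:dual}.
\end{proof}

\begin{lemma}\label{lem:tree}
We always have $q(d,k)\le2\sqrt d$. Moreover,
\[
q(d,k)\le1+\sqrt k\quad(k\le d),\qquad q(d,k)\le2+\sqrt{d+\sqrt k}\quad(d<k\le d^2).
\]
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. If $k\le d$, the quadratic form is $2\sigma_1\sum_j\sigma_j$, whose largest eigenvalue is $1+\sqrt k$.

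Let $d<k\le d^2$. The term $j=1$ contributes at most $2$. The other terms give the adjacency form of a bipartite graph, one of whose sides is $\{2,\dots,d\}$. Each vertex on this side is joined to the vertex $1$. In addition, $p=\lceil k/d\rceil-1$ of these vertices have at most $d$ further neighbours each, and these neighbours are not shared.

The squared norm of the adjacency matrix is therefore $\|U+D\|$, where $U$ is the all-ones matrix of size $d-1$ and $D$ is diagonal, with $p$ nonzero entries, each at most $d$. Let $e=d^{-1/2}(1,\dots,1)\in\bC^d$, and let $Q$ be a coordinate projection of rank $p$ on $\bC^d$. Then
\[
\|U+D\|\le d\,\|ee^*+Q\|=d(1+\|Qe\|)=d+\sqrt{pd}\le d+\sqrt k .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sharp}
The optimal constant satisfies the following bounds.
\begin{enumerate}
\item If $k\le d$, then $\sqrt k\le d/C(d,k)\le\sqrt k+3$.
\item If $k\le d^2$, then $\big|\,d/C(d,k)-\sqrt{\min(k,d)+\sqrt k}\,\big|\le4$.
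\item If $k\ge d^2$, then $\sqrt{2d}-4\le d/C(d,k)\le2\sqrt d+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the upper bounds on $d/C(d,k)$ follow from Proposition \ref{prop:lower} and Lemma \ref{lem:tree}. The lower bound in (1) is Theorem \ref{thm:main}. It also gives the lower bound in (2) for $k\le d$, since $\sqrt{k+\sqrt k}\le\sqrt k+\frac12$.

Let $d<k\le d^2$, and put $b=\sqrt{d+\sqrt k}$. If $k\le2d$ or $d\le5$, then $b-\sqrt d\le\frac12\sqrt{k/d}<2$, and Theorem \ref{thm:main} suffices.

Otherwise apply Proposition \ref{prop:second} with $j=\lfloor(k-1)/d\rfloor-1$. Here $k-2d\le dj\le k$, so $b'=\sqrt{d+\sqrt{dj}}$ satisfies
\[
b-b'\le\frac{\sqrt{2d}}{2\sqrt d}<1,\qquad\Big(1-\big(1-\tfrac5d\big)^{1/4}\Big)b'\le\frac5d\sqrt{2d}<3 .
\]
Thus $d/C(d,k)\ge b-4$. The lower bound in (3) follows from (2), because $C(d,k)$ is nonincreasing in $k$.
\end{proof}

\subsection{A non-symmetric example}

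\begin{example}\label{ex:nonsym}
Let $k$ and $p$ be arbitrary, and let $d=17p$. We construct $\cS$ and $\cT$ in $d$ variables such that $\cS_k\subseteq\cT_k$, while an inclusion $\cS-c\subseteq C(\cT-c)$ with $c\in\cT_1$ and $C\geq1$ forces $C>d/68$.

Proposition \ref{prop:lower} and Lemma \ref{lem:tree} give $C(16,k)\ge8/5$. So there are $16$-tuples $A,B$ of self-adjoint matrices such that $r_k(H(A,B))\le1$ and $H(A,B)$ has an eigenvalue at least $3/2$. For $1\le a\le p$ and $1\le i\le16$, put $X_{a,0}=E_{aa}\otimes I$ and $X_{a,i}=E_{aa}\otimes A_i$, where the $E_{aa}$ are the diagonal matrix units of $M_p$. Let $\cS=\cW(X)$, and let $\cT$ be defined by the inequalities
\[
\sum_aZ_{a,0}\le I,\qquad\pm\sum_{i=1}^{16}Z_{a,i}\otimes B_i\le Z_{a,0}\otimes I\quad(1\le a\le p).
\]
Lemma \ref{lem:kraus} shows that $\cS_k\subseteq\cT_k$.

Given $c\in\cT_1$, choose $a$ with $c_{a,0}\le1/p$. The scaled inclusion implies that $(X+(C-1)c)/C\in\cT$. Evaluate the $a$th inequality on a top eigenvector of $H(A,B)$, placed in the $a$th block. Since $\|\sum_ic_{a,i}B_i\|\le c_{a,0}$, this gives
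\[
\tfrac32-(C-1)c_{a,0}\le1+(C-1)c_{a,0} .
\]
Hence $C-1\ge p/4=d/68$.
\end{example}

\section{Rank dependent inclusion scales}\label{sec:rank}

We now bring in the size $n$ of the matrices. The next lemma is a known estimate for the robustness of entanglement; see \cite{VT} for $k=1$ and \cite{JLPPR} in general. We include the short proof.

\begin{lemma}\label{lem:robust}
For every positive integer $N$, we have $r_{Nk}(H)\le(2N-1)\,r_k(H)$.
\end{lemma}

\begin{proof}
Let $\psi=\sum_{a\le N}\sum_{j\le k}\sigma_{aj}e_{aj}\otimes f_{aj}$ be a Schmidt decomposition of a unit vector, padded with zero terms if necessary. Let $\omega_1,\dots,\omega_N$ be independent and uniform on the unit circle, and put
\[
v_{ab}=\sum_j\sqrt{\sigma_{aj}\sigma_{bj}}\,e_{aj}\otimes f_{bj},\qquad v=\sum_{a,b}\omega_a\ol{\omega_b}\,v_{ab} .
\]
All these vectors have Schmidt rank at most $k$, since for each $j$ the sum over $a,b$ in $v$ factors. Moreover,
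\[
\psi\psi^*=\bE\,vv^*-\sum_{a\ne b}v_{ab}v_{ab}^*,\qquad
\sum_{a\ne b}\|v_{ab}\|^2=\sum_j\Big(\sum_a\sigma_{aj}\Big)^2-1\le N-1 .
\]
Thus $\bE\|v\|^2\le N$, and $|\ip{H\psi}\psi|\le(2N-1)r_k(H)$.
\end{proof}

\begin{theorem}\label{thm:three}
There is an absolute constant $c>0$ such that, for all $d$ and all $k\le n$,
\[
c\,\mu\le C(d,k,n)\le3\mu,\qquad\text{where}\quad\mu=\min\Big\{\frac nk,\ \frac d{\sqrt{\min(k,d)}}\Big\}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:robust} and Proposition \ref{prop:dual} give $C(d,k,n)\le2\lceil n/k\rceil-1\le3n/k$. Together with Theorem \ref{thm:main}, this proves the upper bound.

For the lower bound, let $X_1,\dots,X_d$ be independent $n\times n$ GUE matrices. We claim that, for an absolute constant $K$, the following hold simultaneously with positive probability:
\begin{enumerate}
\item[(a)] $\frac1n\sum_i\tr X_i^2\ge d/4$;
\item[(b)] $\sum_i\|X_i\|^2\le Kd$;
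\item[(c)] $\sum_i\|U^*X_iV\|_2^2\le K(dab/n+b)$ for all $1\le a\le b\le n$ and all contractions $U\in M_{n,a}$ and $V\in M_{n,b}$.
\end{enumerate}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

The sum in (a) is a multiple of a chi-squared variable and has mean $d$. By the Paley--Zygmund inequality, (a) has probability at least $3/16$. Since $\bE\|X_i\|^2$ is bounded by an absolute constant, (b) fails with probability at most $1/20$ if $K$ is large.

For (c), fix $U,V$, and let $f=(\sum_i\|U^*X_iV\|_2^2)^{1/2}$. We have $\bE f^2\le dab/n$, and $f$ is a $1$-Lipschitz function of $X$ for the Hilbert--Schmidt norm. By Gaussian concentration, the event $f>\sqrt{dab/n}+6\sqrt b$ has probability at most $e^{-18nb}$. The two sets of contractions have $\frac14$-nets in operator norm of sizes at most $9^{2na}$ and $9^{2nb}$. By real bilinearity, the supremum of $f$ over all $U,V$ is at most twice its maximum over the nets. So for large $K$, (c) fails with probability at most
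\[
\sum_{b\ge1}b\,9^{4nb}e^{-18nb}<1/20 .
\]
This proves the claim.

Fix such an $X$, and let $H=H(X,\ol X)$. By (a), $\|H\|\ge d/4$. Let $v=\sum_{j\le k}\sigma_je_j\otimes\ol{f_j}$ be a Schmidt decomposition of a unit vector. Then
\[
\ip{Hv}v=\sum_{j,l}\sigma_j\sigma_l\sum_i\ip{X_ie_j}{e_l}\ol{\ip{X_if_j}{f_l}} .
\]
Split the indices into the blocks $\{j\le k:2^p\le j<2^{p+1}\}$, for $0\le p\le\log_2k$. Put $\tau_p=2^{p/2}\sigma_{2^p}$. Since the $\sigma_j$ decrease, $\sum_p\tau_p^2\le2$.

By the Cauchy--Schwarz inequality, (b) and (c), the contribution of the pair of blocks $(p,p')$ has modulus at most
\begin{multline*}
K\sigma_{2^p}\sigma_{2^{p'}}\min\Big\{\frac{d\,2^{p+p'}}n+2^{\max(p,p')},\ d\,2^{\min(p,p')}\Big\}\\
\le K\tau_p\tau_{p'}\Big(\frac dn\,2^{(p+p')/2}+\min\big\{2^{|p-p'|/2},\ d\,2^{-|p-p'|/2}\big\}\Big).
\end{multline*}
The first kernel in parentheses has rank one and norm at most $2dk/n$. Summing geometric series shows that the second has row sums $O(\sqrt{\min(k,d)})$. Hence
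\[
r_k(H)\le K'\Big(\frac{dk}n+\sqrt{\min(k,d)}\Big)\le\frac{2K'd}\mu
\]
for an absolute constant $K'$. Proposition \ref{prop:dual} completes the proof.
\end{proof}

\begin{remark}
The spin matrices $B$ of \cite[Section 7.6]{DDSS} satisfy $r_1(H(B,B))\le1$ and $\|H(B,B)\|=d$. Lemma \ref{lem:robust} therefore gives $C(d,k)\ge d/(2k-1)$. This is exact for $k=1$, and for $d\geq2$ it yields $d/3\le C(d,2)\le d/\sqrt2$. We do not know the optimal constant in this case. Nor do we know whether the relation $d/C(d,k)=q(d,k)+O(1)$, which holds for $k\le d^2$ by Section \ref{sec:lower}, holds for all $k$.
\end{remark}

\section{The matrix ball and completely positive maps}\label{sec:ball}

\subsection{The self-dual matrix ball}

Let $\fD$ be the set of self-adjoint matrix tuples $X$ with $\|H(X,\ol X)\|\le1$. It is shown in \cite[Section 9]{DDSS}, using an inequality of Haagerup, that $\fD$ is a closed matrix convex set with $\fD=-\fD=\ol\fD=\fD^\bullet$. In particular, $\|H(Z,Z')\|\le1$ for $Z,Z'\in\fD$. The case $k=1$ of the following two implications, with the sharp constant $\sqrt d$, is proved there as well.

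\begin{theorem}
Let $\cS$ be a closed matrix convex set, and let $k\le d$. Then
\[
\cS_k\subseteq\fD_k\ \Longrightarrow\ \cS\subseteq\frac{\sqrt d}{k^{1/4}}\,\fD,
\qquad
\fD_k\subseteq\cS_k\ \Longrightarrow\ \fD\subseteq\frac{\sqrt d}{k^{1/4}}\,\cS .
\]
Neither constant can be lowered below $\sqrt d/(\sqrt k+3)^{1/2}$.
\end{theorem}

\begin{proof}
Suppose that $\cS_k\subseteq\fD_k$, and let $X\in\cS$. All compressions of $X$ and of $\ol X$ of size at most $k$ lie in $\fD$, so $r_k(H(X,\ol X))\le1$. Theorem \ref{thm:main} and Proposition \ref{prop:dual} give $\|H(X,\ol X)\|\le d/\sqrt k$. This is the first implication.

Every vector of $\bC^k\otimes\bC^n$ has Schmidt rank at most $k$. Hence the $k$th level of a polar dual is determined by the levels up to $k$ of the original set. So $\fD_k\subseteq\cS_k$ implies $(\cS^\bullet)_k\subseteq\fD_k$. Apply the first implication to $\cS^\bullet$ and take polar duals to obtain the second. The same argument shows that the second implication, with any constant, gives the first with that constant.

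Finally, take $X^{(n)}$ and $H_n$ from Proposition \ref{prop:lower}, and let $X=X^{(n)}/r_k(H_n)^{1/2}$. Lemma \ref{lem:kraus}, applied to a UCP map and its conjugate, gives $\cW_k(X)\subseteq\fD_k$. However, $X\in C\fD$ only if $C^2\ge\|H_n\|/r_k(H_n)$. Letting $n\to\infty$ gives $C^2\ge d/(\sqrt k+3)$.
\end{proof}

\subsection{Consequences for CP maps}

Write $S_A$ for the operator system spanned by a tuple $A$ and the identity.

\begin{corollary}
Let $A$ and $B$ be $d$-tuples of self-adjoint operators, and let $k\le d$. Suppose that $A_i\mapsto B_i$ and $A_i\mapsto-B_i$ both define unital $k$-positive maps $S_A\to S_B$. Then the unital map given by
\[
A_i\mapsto\frac{\sqrt k}d\,B_i\qquad(1\le i\le d)
\]
is completely positive.
\end{corollary}

\begin{proof}
By \cite[Theorem 5.1]{DDSS}, a unital $k$-positive map from $A$ to $B$ forces $\cW_k(B)\subseteq\cW_k(A)$, and a UCP map from $A$ to $B$ exists exactly when $\cW(B)\subseteq\cW(A)$. Apply Theorem \ref{thm:main} with $\cS=\cW(B)$ and $\cT=\cW(A)$.
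\end{proof}

\end{document}
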